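\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Oh}{\mathcal O}

\title[Canonical observables and molecular dynamics]{A short proof that ab initio molecular dynamics approximates canonical quantum observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kammonen, Plech\'a\v c, Sandberg and Szepessy states that quantum time-correlations of a nuclei-electron system agree, at any temperature, with a weighted sum of molecular dynamics observables, up to an error of the order of the electron-nuclei mass ratio. This work gives a short proof, in which Taylor's formula for integral kernels and Duhamel's principle with one corrector replace symbolic calculus. The proof includes a first order coupling of the electron states that the original argument loses through a sign error. Because of this coupling the estimate as printed is false. We show that it needs real eigenvectors, a uniform eigenvalue gap and some control of the energy of the observables, and we prove it under these conditions with the original number of derivatives. For the quantum Gibbs operator no energy condition is needed, and the original conditions on Fourier transforms are removed.
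\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
A molecular system with $N$ nuclear coordinates and $d$ electron states is described by the Hamiltonian
\[
\hat H=-\frac1{2M}\Delta+V(x)\quad\text{on }L^2(\R^N,\mathbb C^d),
\]
where $V$ is a Hermitian matrix and $M\gg1$ is the nuclei-electron mass ratio. For $d=1$, the approximation of averages in the state $e^{-\beta\hat H}$ by classical Gibbs averages goes back to Wigner \cite{wigner}. For $d>1$ each eigenvalue of $V$ generates its own classical dynamics, and all of them contribute unless the temperature is low. Kammonen, Plech\'a\v c, Sandberg and Szepessy \cite{KPSS} combine these dynamics with Gibbs weights. They state that the result approximates quantum correlations with error $\Oh(M^{-1})$, using a number of derivatives that does not grow with $N$.

Their argument diagonalizes the Hamiltonian through a nonlinear eigenvalue problem and bounds remainders of Moyal expansions in the Hilbert--Schmidt norm. Stiepan and Teufel \cite{ST} reach the same order for smooth, more general symbols, using superadiabatic projections, pseudodifferential calculus and a corrected classical flow. The later work \cite{HPSS} treats a mean-field dynamics, which has additional error terms.

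\subsection{Overview of results}
We prove the estimates of \cite[Theorems 3.2, 3.6 and 3.7]{KPSS}, with the corrections described next. The proof uses no Moyal product, nonlinear eigenvalue problem, superadiabatic projection or Calder\'on--Vaillancourt theorem.

Lemma 3.1 of \cite{KPSS} asserts that passing to a basis $\Psi(x)$ of electron states changes the symbol $\frac12|p|^2$ only at order $M^{-1}$. Its proof gives the same sign to two terms whose signs are opposite, and so loses the coupling $-\I M^{-1/2}p\cdot\Psi^*\nabla\Psi$. Appendix~\ref{app} shows that Theorem 3.2 of \cite{KPSS}, with a constant depending only on the bounds listed there, fails for three reasons:
\begin{itemize}
\item[(i)] for complex $\Psi$ the error can be of order $M^{-1/2}$;
\item[(ii)] without a lower bound on the eigenvalue gap it can be of order one;
\item[(iii)] for observables located at high energy it can be of order one.
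\end{itemize}
We therefore take $\Psi$ real, assume a uniform gap, and let the constant depend on an energy moment of one observable. The first two conditions are implicit in the perturbation theory of \cite[Section 3.1]{KPSS}. The moment is finite for Schwartz symbols, the class in which \cite{KPSS} introduces its observables. For complex $\Psi$ we prove the bound $\Oh(M^{-1/2})$. Our constants depend on $N$, and we do not track this dependence.

Several ingredients are known. The Hilbert--Schmidt framework is that of \cite{KPSS}. The kernel form of the Wigner equation is standard \cite{LP}, and scalar $L^2$ estimates like Lemma~\ref{egorov} appear in \cite{Pul,AP}. Estimate \eqref{first} is a version of the space-adiabatic theorem of Spohn and Teufel \cite{SpT}, which builds on Kato's argument \cite{Kato}. Our corrector is the first order one of Panati, Spohn and Teufel \cite[Section 2.2]{PST}. What shortens the proof is that this one corrector is enough: inserting the first order estimate into its own error representation gives second order accuracy for the diagonal part, and a diagonal observable sees nothing else.

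Section~\ref{sec2} defines the observables. Section~\ref{sec3} states the theorems and reduces them to four lemmas, which are proved in Section~\ref{sec4}.

\section{The Schr\"odinger equation and Gibbs ensembles}\label{sec2}

\subsection{Problem formulation and Weyl quantization}
Let $V$ be continuous and bounded below. Put $\e=M^{-1/2}$ and $\hat p=-\I\e\nabla$, so that $\hat H=\frac12|\hat p|^2+V$. For a matrix valued symbol $g\in L^2(\R^{2N})$ of the variable $z=(x,p)$, define
\[
\check g(x,y)=(2\pi)^{-N/2}\int_{\R^N}e^{\I y\cdot p}g(x,p)\dd p .
\]
The Weyl quantization $\hat g$ is the operator whose kernel at $(x+\frac\e2y,\,x-\frac\e2y)$ equals $(2\pi\e^2)^{-N/2}\check g(x,y)$. For Hilbert--Schmidt operators we write
\[
\langle X,Y\rangle=(2\pi\e)^N\Tr(XY),\qquad \|X\|_2^2=\langle X^*,X\rangle .
\]
By Plancherel's theorem $\|\hat g\|_2=\|g\|_{L^2}$ and $\langle\hat f,\hat g\rangle=\int\Tr(fg)\dd z$. The kernel also shows that
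\begin{gather}
\hat p\,\hat g\ \text{ and }\ \hat g\,\hat p\quad\text{have the symbols}\quad(p-\tfrac{\I\e}2\nabla_x)g\ \text{ and }\ (p+\tfrac{\I\e}2\nabla_x)g,\label{rulep}\\
f(x)\hat g\ \text{ and }\ \hat gf(x)\quad\text{correspond to}\quad f(x+\tfrac\e2y)\check g\ \text{ and }\ \check g\,f(x-\tfrac\e2y).\label{rulex}
\end{gather}
Multiplying $\check g$ by $\I y$ amounts to replacing $g$ by $-\nabla_pg$. This is all the Weyl calculus we use.

\medskip\noindent{\it Notation.}
The operator norm is $\|\cdot\|$, and $\Oh_2(\delta)$ denotes an operator $X$ with $\|X\|_2\le c\delta$. The map $P$ takes the diagonal part of a $d\times d$ matrix of functions or operators. It is a contraction in both norms, it commutes with multiplication by diagonal operators, and $\langle X,Y\rangle=\langle PX,Y\rangle$ for diagonal $Y$.

\subsection{Quantum and classical Gibbs observables}
Let $\Psi(x)$ be a unitary matrix of exact or approximate eigenvectors of $V(x)$, with real eigenvalues $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$. Put
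\[
h=\diag(h_1,\dots,h_d)=\tfrac12|p|^2+\Lambda(x),\qquad Z=\int_{\R^{2N}}\Tr e^{-\beta h}\dd z .
\]
Let $z^j_t(z)$ be the solution of $\dot x=p$, $\dot p=-\nabla\lambda_j(x)$ that starts at $z$. For a diagonal symbol $a$ write $a_t=\diag(a_{jj}\circ z^j_t)$. Two diagonal symbols $a$ and $B$ define the molecular dynamics observable
\[
\T_{\rm md}=\frac1Z\sum_{j=1}^d\int_{\R^{2N}}a_{jj}\big(z^j_\tau(z)\big)B_{jj}(z)\,e^{-\beta h_j(z)}\dd z ,
\]
in which state $j$ has the weight $q_j=Z^{-1}\int e^{-\beta h_j}\dd z$. They also define the operators $\hat A_\tau=e^{\I\tau\hat H/\e}\Psi\hat a\Psi^*e^{-\I\tau\hat H/\e}$ and $\hat B_0=\Psi\hat B\Psi^*$. With $b=Be^{-\beta h}$, the two quantum observables of \cite{KPSS} are
\[
\T_{\rm W}=\frac{\Tr(\hat A_\tau\Psi\hat b\Psi^*)}{\Tr\widehat{e^{-\beta h}}},\qquad
\T_{\rm qm}=\frac{\Tr\big(\hat A_\tau(\hat B_0e^{-\beta\hat H}+e^{-\beta\hat H}\hat B_0)\big)}{2\Tr e^{-\beta\hat H}} .
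\]
As there, the first denominator is the integral of the kernel over the diagonal, which is $(2\pi\e)^{-N}Z$.

\section{Time correlated observables}\label{sec3}

\subsection{Assumptions and theorems}
\begin{assumption}\label{ass}
The functions $\Psi$ and $\Lambda$, which may depend on $M$, satisfy the following for a constant $C$.
\begin{itemize}
\item[(a)] $\Psi^*V\Psi=\Lambda+\e^2E$, where $|E|\le C$ and $|E(x)-E(x')|\le C(|x-x'|+\e)$.
\item[(b)] $|\partial^\alpha\Psi|\le C$ for $|\alpha|\le2$, and $|\partial^\alpha\Lambda|\le C$ for $1\le|\alpha|\le4$.
\item[(c)] $\lambda_{j+1}-\lambda_j\ge1/C$ for $j<d$, $\lambda_1\ge1$, and $1/C\le Z<\infty$.
\end{itemize}
\end{assumption}

The condition $\lambda_1\ge1$ is a normalization, since adding a constant to $V$ and $\Lambda$ changes none of the three observables. Throughout, $|\tau|\le C$, the letter $c$ denotes constants depending only on $C,\beta,N,d$, and $M$ exceeds such a constant. The energy moment is
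\[
\|g\|_*=\sum_{|\alpha|\le2}\|h^2\partial_z^\alpha g\|_{L^2}.
\]

\begin{theorem}\label{thm1}
Suppose that Assumption~\ref{ass} holds, that $a$ and $B$ are diagonal, and that
\[
\|a\|_{H^3}+\|b\|_{L^2}+\min(\|a\|_*,\|b\|_*)\le C,\qquad b=Be^{-\beta h}.
\]
Then $|\T_{\rm W}-\T_{\rm md}|\le cM^{-1}$ if $\Psi$ is real, and $|\T_{\rm W}-\T_{\rm md}|\le cM^{-1/2}$ in general.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that Assumption~\ref{ass} holds, that $a$ and $B$ are diagonal, and that $\|a\|_{H^3}+\|B\|_{H^2}\le C$. Then $|\T_{\rm qm}-\T_{\rm md}|\le cM^{-1}$ if $\Psi$ is real, and $|\T_{\rm qm}-\T_{\rm md}|\le cM^{-1/2}$ in general.
\end{theorem}

\begin{remark}[Relation to \cite{KPSS}]
Exact eigenvectors satisfy (a) with $E=0$. The iterates $\Psi[\kappa]$, $\kappa\ge2$, of \cite{KPSS} satisfy it with $E=Mr_0-\frac14\nabla\Psi^*\cdot\nabla\Psi$, where $r_0=\Oh(M^{-2})$ is their residual. The bounds (b) are those of their Theorem 3.2, and we use them in both theorems.

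Theorem~\ref{thm1} is the corrected form of their Theorems 3.2 and 3.7. The first of these keeps $r_0$ in the Gibbs factor, although its proof does not. Since $|e^{-\beta(h+r_0)}-e^{-\beta h}|\le cM^{-1}e^{-\beta h_1}$ by Duhamel's principle, this changes both sides by $\Oh(M^{-1})$ when $\|Be^{-\beta h_1}\|_{L^2}\le C$.

Theorem~\ref{thm2} with exact eigenvectors is the corrected form of their Theorem 3.6. Using $\Psi[2]=\Psi+\Oh(M^{-1})$ instead changes $\hat A_\tau$ and $\hat B_0$ only by $\Oh_2(M^{-1})$. Our condition on $B$ is contained in their Assumption 3.3, and their Assumption 3.5 on Fourier transforms is not needed.
\end{remark}

\subsection{The Hamiltonian in the electron basis}
Let $\D_k$ be the class of operators $\sum_{|\alpha|\le k}f_\alpha(x)\hat p^\alpha$ with $|f_\alpha|\le c$. The matrices $\A=-\I\Psi^*\nabla\Psi$ are Hermitian, bounded and Lipschitz, and $\Psi^*\hat p\Psi=\hat p+\e\A$. Hence
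\begin{equation}\label{L}
\begin{gathered}
L:=\Psi^*\hat H\Psi=K+\e W,\qquad K=\tfrac12|\hat p|^2+\Lambda,\\
W=\A\cdot\hat p+\e\big(\tfrac12\A\cdot\A-\tfrac\I2\operatorname{div}\A+E\big)\in\D_1 .
\end{gathered}
\end{equation}
Until Section~\ref{complex} we take $\Psi$ real. Then $\A$ is imaginary and $P\A=0$, so that $PW=\e P(\frac12\A\cdot\A+E)$ and $\|PW\|\le c\e$.

The operator $K\ge1$ is essentially self-adjoint on $C_c^\infty$ \cite[Theorem X.28]{RS}. Integration by parts and $\Lambda\ge0$ give
\[
\|K\phi\|^2\ge\tfrac14\big\||\hat p|^2\phi\big\|^2-\tfrac{\e^2}2\int\phi^*(\Delta\Lambda)\phi\dd x ,
\]
and therefore
\begin{equation}\label{ell}
\|RK^{-1}\|\le c\quad\text{for }R\in\D_2 .
\end{equation}
In particular $L\ge0$ is self-adjoint on the domain of $K$, and the compactly supported $H^2$ functions form a core. We write $U(t)=e^{\I tL/\e}$ and $U_0(t)=e^{\I tK/\e}$, always with $|t|\le C$.

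\subsection{Structure of the proofs}
In the four lemmas all symbols are diagonal. We call a diagonal operator in $\D_2$ \emph{almost real} if its coefficients satisfy $|f_\alpha(x)-\overline{f_\alpha(x')}|\le c(|x-x'|+\e)$.

\begin{lemma}[Taylor estimates]\label{taylor}
Let $\{h,g\}=p\cdot\nabla_xg-\nabla\Lambda\cdot\nabla_pg$, and let $R$ be almost real. Then
\begin{align}
\tfrac\I\e[K,\hat g]&=\widehat{\{h,g\}}+\Oh_2(\e^{k-1}\|g\|_{H^k}),\qquad k=2,3,\label{comm}\\
\tfrac12(K\hat g+\hat gK)&=\widehat{hg}+\Oh_2(\e^2\|g\|_{H^2}),\label{anti}\\
R\hat g-\hat gR^*&=\Oh_2(\e\|g\|_*).\label{real}
\end{align}
\end{lemma}

\begin{lemma}[Uncoupled dynamics]\label{egorov}
For $k=2,3$,
\[
U_0(t)\hat aU_0(t)^*=\widehat{a_t}+\Oh_2(\e^{k-1}\|a\|_{H^k}).
\]
Moreover $\|a_t\|_*\le c\|a\|_*$.
\end{lemma}

\begin{lemma}[Decoupling]\label{dec}
The operator $U(t)\hat aU(t)^*-U_0(t)\hat aU_0(t)^*$ is $\Oh_2(\e\|a\|_*)$, and its diagonal part is $\Oh_2(\e^2\|a\|_*)$.
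\end{lemma}

\begin{lemma}[Gibbs operator]\label{gibbs}
Let $\mu=e^{-\beta L/4}$ and $\|g\|_{H^2}\le C$. There is an operator $v_g=\Oh_2(1)$ with $Pv_g=0$ such that
\begin{align}
\mu\hat g\mu&=\widehat{e^{-\beta h/2}g}+\e v_g+\Oh_2(\e^2),\label{g1}\\
[\mu^2,\hat g]&=\Oh_2(\e).\label{g2}
\end{align}
Moreover
\begin{equation}\label{g3}
e^{-c\e^2}Z\le(2\pi\e)^N\Tr e^{-\beta L}\le e^{c\e^2}Z .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm1}]
With $U=U(\tau)$ and $U_0=U_0(\tau)$ we have
\[
Z(\T_{\rm W}-\T_{\rm md})=\langle U\hat aU^*-U_0\hat aU_0^*,\hat b\rangle+\langle U_0\hat aU_0^*-\widehat{a_\tau},\hat b\rangle .
\]
The last term is $\Oh(\e^2)$ by Lemma~\ref{egorov}. Since $\hat b$ is diagonal, the first term is $\Oh(\e^2\|a\|_*)$ by Lemma~\ref{dec}. It also equals $\langle\hat a,U^*\hat bU-U_0^*\hat bU_0\rangle$, which is $\Oh(\e^2\|b\|_*)$ by the same lemma at time $-\tau$.
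\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By \eqref{g3} it suffices to show that
\[
\big\langle U\hat aU^*,\tfrac12(\mu^4\hat B+\hat B\mu^4)\big\rangle=Z\T_{\rm md}+\Oh(\e^2).
\]
We have $\frac12(\mu^4\hat B+\hat B\mu^4)=\mu^2\hat B\mu^2+\frac12[\mu^2,[\mu^2,\hat B]]$, and $\mu$ commutes with $U$. The left hand side is therefore
\[
\langle U\mu\hat a\mu U^*,\mu\hat B\mu\rangle-\tfrac12\big\langle U[\mu^2,\hat a]U^*,[\mu^2,\hat B]\big\rangle .
\]
The second term is $\Oh(\e^2)$ by \eqref{g2}. Put $a'=e^{-\beta h/2}a$ and $b'=e^{-\beta h/2}B$, so that $\|a'\|_{H^3}+\|a'\|_*+\|b'\|_*\le c$. By \eqref{g1} the first term is
\[
\langle U\widehat{a'}U^*,\widehat{b'}\rangle+\e\langle U\widehat{a'}U^*,v_B\rangle+\e\langle v_a,U^*\widehat{b'}U\rangle+\Oh(\e^2).
\]
Here $v_a$ and $v_B$ are off-diagonal, while $U\widehat{a'}U^*$ and $U^*\widehat{b'}U$ are diagonal up to $\Oh_2(\e)$ by Lemma~\ref{dec}. So both middle terms are $\Oh(\e^2)$. By the preceding proof the leading term is $\int\Tr(a'_\tau b')\dd z+\Oh(\e^2)$. Conservation of energy gives $a'_\tau b'=a_\tau Be^{-\beta h}$, so this integral is $Z\T_{\rm md}$.
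\end{proof}

\section{Proofs}\label{sec4}
By density we may assume, when applying Duhamel's principle, that the given symbols are smooth and compactly supported.

\subsection{Proof of Lemma~\ref{taylor}}
By \eqref{rulep}, the kinetic energy contributes exactly $p\cdot\nabla_xg$ to the left hand side of \eqref{comm}, and $\frac12|p|^2g-\frac{\e^2}8\Delta_xg$ to that of \eqref{anti}. For the potential use \eqref{rulex}, Plancherel's theorem and Taylor's formula. With $\Lambda^\pm=\Lambda(x\pm\frac\e2y)$ the latter reads
\[
|\Lambda^+-\Lambda^--\e y\cdot\nabla\Lambda|\le c|\e y|^k,\qquad|\Lambda^++\Lambda^--2\Lambda|\le c|\e y|^2 .
\]
This proves \eqref{comm} and \eqref{anti}.

For $|\alpha|\le2$ put $u=p^\alpha g$. By \eqref{rulep}, both $\hat p^\alpha\hat g$ and $\hat g\hat p^\alpha$ equal $\hat u+\Oh_2(\e\|g\|_*)$. By \eqref{rulex},
\[
\|f_\alpha\hat u-\hat u\overline{f_\alpha}\|_2\le c\e\|(1+|y|)\check u\|_{L^2}\le c\e\|g\|_* .
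\]
Summing over $\alpha$ gives \eqref{real}.\qed

\subsection{Proof of Lemma~\ref{egorov}}
The vector field $(p,-\nabla\lambda_j)$ has bounded derivatives of orders one to three. By Gronwall's inequality for the variational equations, so does its flow. The flow preserves volume and $h_j$, so the chain rule gives $\|a_t\|_{H^k}\le c\|a\|_{H^k}$ and $\|a_t\|_*\le c\|a\|_*$. Since $\partial_sa_s=\{h,a_s\}$,
\[
U_0(t)\hat aU_0(t)^*-\widehat{a_t}=\int_0^tU_0(t-s)\Big(\tfrac\I\e[K,\widehat{a_s}]-\widehat{\{h,a_s\}}\Big)U_0(t-s)^*\dd s ,
\]
and \eqref{comm} applies.\qed

\subsection{Proof of Lemma~\ref{dec}}\label{proofdec}
\mbox{}

{\it Step 1. The corrector.}
Let $\A^\e$ be $\A$ mollified at scale $\e$. Then $\A^\e-\A=\Oh(\e)$, and $\nabla\A^\e$ and $\e\nabla^2\A^\e$ are bounded. Define
\[
S=G\cdot\hat p,\qquad G_{jk}=\frac{\A^\e_{jk}}{\lambda_k-\lambda_j}\ \ (j\ne k),\qquad G_{jj}=0 .
\]
By the gap condition $G$, $\nabla G$ and $\e\nabla^2G$ are bounded. Since $[\Lambda,G]=-\A^\e$,
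\[
[K,S]=-\A^\e\cdot\hat p+\I\e\,G\cdot\nabla\Lambda-\e\sum_{m=1}^N\big(\I\nabla G_m\cdot\hat p+\tfrac\e2\Delta G_m\big)\hat p_m .
\]
Thus $W+[K,S]\in\e\D_2$, and
\begin{equation}\label{inter}
L(1+\e S)-(1+\e S)K=\e^2R,\qquad R=\e^{-1}(W+[K,S])+WS\in\D_2 .
\end{equation}
As $[K,S]$ is off-diagonal, the diagonal part of $R$ satisfies
\[
R_0:=PR\in P(\tfrac12\A\cdot\A+E)+\sum_{m,n}P(\A_mG_n)\hat p_m\hat p_n+\e\D_1 .
\]
The matrices $\A_m$ and $G_n$ are imaginary, bounded and Lipschitz, and $PE$ is real. Hence $R_0$ is almost real.

\smallskip
{\it Step 2. Error representation.}
Let $\phi$ be in the domain of $K^2$. Then $\phi\in H^4_{\rm loc}$, and \eqref{inter} shows that $(1+\e S)\phi$ is in the domain of $L$. We may therefore differentiate $U(t-s)(1+\e S)U_0(s)\phi$ in $s$. For $Y=U-U_0$ this gives
\begin{equation}\label{duh}
Y(t)=\e\big(SU_0(t)-U(t)S\big)+\I\e\int_0^tU(t-s)RU_0(s)\dd s .
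\end{equation}
Since $U_0$ commutes with $K$ and $Y(t)^*=Y(-t)$, we conclude from \eqref{ell} that
\begin{equation}\label{first}
\|YK^{-1}\|+\|K^{-1}Y\|\le c\e .
\end{equation}

\smallskip
{\it Step 3. The diagonal part of the propagator.}
Define
\[
\Theta(t)=\int_0^tU_0(t-s)R_0U_0(s)\dd s,\qquad F=PY-\I\e\Theta .
\]
We claim that
\begin{equation}\label{F}
\|FK^{-1}\|\le c\e,\qquad\|FK^{-2}\|\le c\e^2 .
\end{equation}
The first bound follows from \eqref{ell} and \eqref{first}. For the second, insert $U=U_0+Y$ in the right hand side of \eqref{duh}. As $P[S,U_0]=0$, we get
\[
F(t)=\e P\Big(-Y(t)S+\I\int_0^tY(t-s)RU_0(s)\dd s\Big),
\]
so that $\|K^{-1}FK^{-1}\|\le c\e^2$.

It remains to move one factor $K^{-1}$ to the right. We have $[K,Y]=-\e[W,U]$, because $U$ commutes with $L$. Integration by parts in $s$ gives $[K,\Theta]=\I\e[R_0,U_0]$ on the domain of $K^2$. Consequently
\[
[K,F]=-\e P[W,Y]-\e[PW,U_0]+\e^2[R_0,U_0].
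\]
Since $W$ is symmetric and $\|PW\|\le c\e$, the bounds \eqref{ell} and \eqref{first} give $\|K^{-1}[K,F]K^{-2}\|\le c\e^2$. The identity $FK^{-2}=K^{-1}FK^{-1}+K^{-1}[K,F]K^{-2}$ now proves \eqref{F}.

\smallskip
{\it Step 4. Application to the observable.}
Let $\|a\|_*=1$. Adding and subtracting \eqref{comm} and \eqref{anti}, with the proper factors, we find
\begin{equation}\label{Kg}
K\hat g=\widehat{hg}+\Oh_2(\e),\qquad\hat gK=\widehat{hg}+\Oh_2(\e),\qquad\text{for }g=a_s\text{ and }g=ha .
\end{equation}
Thus $K\hat a$, $\hat aK$, $K\widehat{ha}$ and $\widehat{ha}K$ are $\Oh_2(1)$, and $\hat a=K^{-1}(\widehat{ha}+r)$ with $r=\Oh_2(\e)$. Now expand
\[
U\hat aU^*-U_0\hat aU_0^*=Y\hat aU_0^*+U_0\hat aY^*+Y\hat aY^* .
\]
By \eqref{first} each term is $\Oh_2(\e)$, which is the first assertion. By \eqref{first} and \eqref{F},
\begin{align*}
Y\hat aY^*&=(YK^{-1})(\widehat{ha}K)(YK^{-1})^*+(YK^{-1})rY^*=\Oh_2(\e^2),\\
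F\hat a&=(FK^{-2})(K\widehat{ha})+(FK^{-1})r=\Oh_2(\e^2).
\end{align*}
Applying the last line to $a^*$ and taking adjoints gives $\hat aF^*=\Oh_2(\e^2)$. Up to $\Oh_2(\e^2)$, the diagonal part is therefore
\[
\I\e(\Theta\hat aU_0^*-U_0\hat a\Theta^*)=\I\e\int_0^tU_0(t-s)\big(R_0X_s-X_sR_0^*\big)U_0(t-s)^*\dd s ,
\]
where $X_s=U_0(s)\hat aU_0(s)^*$. We use \eqref{Kg}, and Lemma~\ref{egorov} with $k=2$ for the symbol $ha$, noting that $(ha)_s=ha_s$:
\[
KX_s=U_0(s)\widehat{ha}\,U_0(s)^*+\Oh_2(\e)=\widehat{ha_s}+\Oh_2(\e)=K\widehat{a_s}+\Oh_2(\e).
\]
Likewise $X_sK=\widehat{a_s}K+\Oh_2(\e)$. By \eqref{ell} we may then replace $X_s$ by $\widehat{a_s}$ in the integrand, at the cost $\Oh_2(\e)$. Finally, $R_0\widehat{a_s}-\widehat{a_s}R_0^*=\Oh_2(\e)$ by \eqref{real}.\qed

\subsection{Proof of Lemma~\ref{gibbs}}
\mbox{}

{\it Step 1. Removing the coupling.}
Since $|\hat p|^2\le2K$, we have $\|Re^{-tK}\|\le ct^{-1/2}$ for $R\in\D_1$ and $0<t\le\beta$. For $s\le\beta$, Duhamel's formula
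\[
e^{-sL}-e^{-sK}=-\e\int_0^se^{-(s-t)L}We^{-tK}\dd t
\]
thus shows that $\|e^{-sL}-e^{-sK}\|\le c\e$. Insert this bound in the integral and use $\|PW\|\le c\e$. In operator norm we obtain $\mu=\mu_0+\e\mu_1+\Oh(\e^2)$, where $\mu_0=e^{-\beta K/4}$ and
\[
\mu_1=-\int_0^{\beta/4}e^{-(\beta/4-t)K}(W-PW)e^{-tK}\dd t
\]
is bounded and off-diagonal. With $v_g=\mu_1\hat g\mu_0+\mu_0\hat g\mu_1$, it suffices to prove \eqref{g1} and \eqref{g2} for $\mu_0$, without the term $\e v_g$.

\smallskip
{\it Step 2. The uncoupled estimates.}
Let $s=\beta/2$ and $u_t=e^{-th}g$. Then $\|u_t\|_{H^2}\le c$ for $0\le t\le s$, and by \eqref{anti}
\[
\widehat{u_s}-\mu_0\hat g\mu_0=\int_0^se^{-(s-t)K/2}\Big(\tfrac12(K\widehat{u_t}+\widehat{u_t}K)-\widehat{hu_t}\Big)e^{-(s-t)K/2}\dd t=\Oh_2(\e^2).
\]
This is \eqref{g1}. By \eqref{comm} and \eqref{rulep} we have $[K,\hat g]=-\I\e\,\widehat{\nabla_xg}\cdot\hat p+\Oh_2(\e)$. Since $\|\hat pe^{-tK}\|\le ct^{-1/2}$,
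\[
[\mu_0^2,\hat g]=-\int_0^se^{-(s-t)K}[K,\hat g]e^{-tK}\dd t=\Oh_2(\e),
\]
which is \eqref{g2}.

\smallskip
{\it Step 3. The partition function.}
This step is classical. The Golden--Thompson inequality \cite[Section 9]{Simon} and Assumption~\ref{ass}(a) give
\[
\Tr e^{-\beta\hat H}\le\Tr\big(e^{-\beta|\hat p|^2/4}e^{-\beta V}e^{-\beta|\hat p|^2/4}\big)\le(2\pi\e)^{-N}e^{c\e^2}Z .
\]
In the same way $\Tr e^{-\beta K}<\infty$. So $K$ has an orthonormal basis of eigenfunctions $\phi_n$, with eigenvalues $E_n$, each having only one nonzero component. Only $PW$ contributes to the expectation of $W$ in such a state, so $(\phi_n,L\phi_n)\le E_n+c\e^2$. Jensen's inequality for the spectral measures of $L$ then yields $\Tr e^{-\beta L}\ge e^{-c\e^2}\Tr e^{-\beta K}$.

Let $\omega$ be the standard Brownian bridge from $0$ to $0$ on $[0,\beta]$. The Feynman--Kac formula \cite[Section 6]{Simon} states that
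\begin{equation}\label{FK}
\Tr e^{-\beta K}=(2\pi\beta\e^2)^{-N/2}\sum_{j=1}^d\int_{\R^N}\mathbb E\,e^{-\int_0^\beta\lambda_j(x+\e\omega_t)\dd t}\dd x .
\end{equation}
As $\mathbb E\,\omega_t=0$, Taylor's formula gives $\mathbb E\,\lambda_j(x+\e\omega_t)\le\lambda_j(x)+c\e^2$. By Jensen's inequality, \eqref{FK} is at least $(2\pi\e)^{-N}e^{-c\e^2}Z$.\qed

\subsection{Complex eigenvectors}\label{complex}
Lemmas~\ref{taylor} and \ref{egorov} do not involve $\Psi$. For the bounds $cM^{-1/2}$ we need only the first assertion of Lemma~\ref{dec}, and Lemma~\ref{gibbs} with $\e$ in place of $\e^2$.

Let $D=\frac12(P\A^\e\cdot\hat p+\hat p\cdot P\A^\e)$, which is symmetric and almost real. The operator $K'=K+\e D$ has a graph norm equivalent to that of $K$. With the same $S$ as before we now have $W+[K,S]\in D+\e\D_2$, and $SD\in\D_2$. So \eqref{inter} holds with $K'$ in place of $K$ on the left hand side and a new $R\in\D_2$. Step 2 of Section~\ref{proofdec} then gives \eqref{first} for $U-U_0'$, where $U_0'(t)=e^{\I tK'/\e}$. Hence $U\hat aU^*=U_0'\hat aU_0'^*+\Oh_2(\e\|a\|_*)$. In the proof of Lemma~\ref{egorov}, replacing $K$ by $K'$ adds the term $\I[D,\widehat{a_s}]$, which is $\Oh_2(\e\|a\|_*)$ by \eqref{real}. Thus both $U\hat aU^*$ and $U_0\hat aU_0^*$ equal $\widehat{a_t}+\Oh_2(\e\|a\|_*)$.

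In Lemma~\ref{gibbs}, the estimate $\|e^{-sL}-e^{-sK}\|\le c\e$, Step 2 and the upper bound in \eqref{g3} are unchanged. For the lower bound, note that $L\le\frac12(1+c\e)|\hat p|^2+\Lambda+c\e$ as quadratic forms. Now apply the min-max principle and \eqref{FK}, with $\e^2(1+c\e)$ in place of $\e^2$.\qed

\appendix
\section{Why are the added assumptions needed?}\label{app}
Take $N=1$, $\lambda(x)=2+(1+x^2)^{1/4}$ and $\gamma(x,p)=e^{-x^2-p^2}$, and fix $\tau>0$.

In the first two examples $d=2$, $\Psi(x)$ is the rotation by the angle $x$, and $V=\Psi\Lambda\Psi^*$ with $\Lambda=\diag(\lambda-\delta,\lambda+\delta)$ and $0<\delta\le1$. Since $\nabla\Psi^*\cdot\nabla\Psi$ is the identity, the iteration of \cite{KPSS} returns this $\Psi$, with $r_0=0$ and a constant shift of the eigenvalues. Let $a=\diag(a_1,0)$, where $a_1$ is a translate of $\gamma$. Let $u$ be the symbol of the $(2,2)$ entry of $U\hat aU^*$, and choose $B$ so that $b=\diag(0,\bar u/\|u\|_{L^2})$. The hypotheses of \cite[Theorem 3.2]{KPSS} then hold with a fixed $C$, while
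\[
\T_{\rm md}=0,\qquad\T_{\rm W}=\|u\|_{L^2}/Z .
\]
It remains to arrange that $\|u\|_{L^2}$ does not tend to zero with $\e$.

\subsection{High energy}
Take $\delta=1$ and $a_1=\gamma(x-n,p-1/\e)$. Fix $\e$, translate by $n$, and let $n\to\infty$. Since $\lambda(\cdot+n)-\lambda(n)\to0$ locally uniformly, the translated operators $L-\lambda(n)$ converge on the common core $C_c^\infty$ to the Fourier multiplier
\[
\tfrac12(p^2+\e^2)+\begin{pmatrix}-1&\I\e p\\-\I\e p&1\end{pmatrix}.
\]
Their unitary groups therefore converge strongly \cite[Theorems VIII.21 and VIII.25]{RS}. The $(2,1)$ entry of the limit group at time $\tau$ has the modulus
\[
m(p)=\frac{\e|p|}{w}\,\Big|\sin\frac{\tau w}\e\Big|,\qquad w=\sqrt{1+\e^2p^2}.
\]
Let $\tilde\gamma(\xi,q)$ be the unitary Fourier transform of $\gamma(x,q)$ in $x$. By \eqref{rulep},
\[
\lim_{n\to\infty}\|u\|_{L^2}^2=\iint m\big(\tfrac1\e+q+\tfrac\e2\xi\big)^2\,m\big(\tfrac1\e+q-\tfrac\e2\xi\big)^2\,|\tilde\gamma(\xi,q)|^2\dd\xi\dd q .
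\]
Along $\e=\sqrt2\,\tau/(\pi k)$, $k\to\infty$, we have $m(1/\e+q)^2\to\frac12\sin^2(\tau q/\sqrt2)$ locally uniformly. Since $m\le1$, the integral has a positive limit. So $\|a\|_{H^3}$ and $\|b\|_{L^2}$ alone cannot control the error, even for a fixed real potential with a uniform gap. The example does not show that $\|\cdot\|_*$ is the weakest possible remedy.

\subsection{A small gap}
Take $\delta=\e^2$ and $a_1=\gamma$, so that $\|a\|_*$ is bounded. Then $e^{\I\tau\hat H/\e}$ differs by $\Oh(\e)$ from the propagator with the scalar potential $\lambda$. Let $z_\tau=(x_\tau,p_\tau)$ be the flow of that potential. Lemma~\ref{egorov}, applied to each entry of $\Psi a\Psi^*$, and \eqref{rulex} give
\[
u\to\gamma(z_\tau)\sin^2(x_\tau-x)\ne0\quad\text{in }L^2\text{ as }\e\to0 .
\]

\subsection{A complex eigenvector}
Take $d=1$, $V=\lambda$, $\Psi=e^{\I x}$ and $a=\gamma$. Conjugation by $\Psi$ shifts $p$ by $\e$, which already contradicts \cite[Lemma 3.1]{KPSS}. By Lemma~\ref{egorov}, the symbol of $U\hat aU^*$ is
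\[
\gamma\big(z_\tau(x,p+\e)-(0,\e)\big)+\Oh(\e^2)=a_\tau+\e\tau\,\partial_x\gamma+\Oh(\e\tau^2+\e^2)\quad\text{in }L^2 .
\]
For small fixed $\tau$ and $b=\partial_x\gamma$, the error is therefore exactly of order $M^{-1/2}$. Here the term comes from a choice of phase. When the Berry curvature does not vanish, no choice of phase removes it, and the classical flow has to be corrected as in \cite{ST}.

\end{document}
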